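\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\Ro}{\mathfrak{R}}

\begin{document}

\title{Rotations of posets via triangle sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{poset; rotation; random poset; Seidel switch; two-graph; homogeneous structure}

\begin{abstract}
Pach, Pinsker, Pongr\'acz and Szab\'o proved that two partial orders on a set differ by a single rotation as soon as they are rotation-equivalent on every three points. We give a short proof which writes down the rotation by a formula and works for sets of any cardinality. Rotating a poset amounts to adding a term $f(x)-f(y)$ to its sign function, and the conditions imposed on a rotation say exactly that the result stays between $-1$ and $1$. The same argument shows that the rotating permutations of the random poset are the automorphisms of a homogeneous ternary structure, and yields an explicit rotation of the random poset onto a copy of itself.
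\end{abstract}

\maketitle

\section{From switching graphs to rotating posets}

To \emph{switch} a graph at a set of vertices, in the sense of van Lint and Seidel~\cite{LiSe}, is to complement the edges between this set and the other vertices. One graph can be switched to another on the same vertex set iff every triple of vertices spans the same number of edges modulo $2$ in both. This is the starting point of the theory of two-graphs \cite{Seidel,Taylor}. The classical proof fixes a vertex and reads off the switching set from the edges at that vertex. There is a similar theory over the integers for orientations of a graph, due to Pretzel~\cite{Pretzel} and developed with height functions by Propp~\cite{Propp}.

The corresponding operation on posets, called \emph{rotation} (Definition~\ref{def:rot}), emerged from the classification of the reducts of the random poset $\pp$ in~\cite{reducts}. It was studied by Pach, Pinsker, Pongr\'acz and Szab\'o~\cite{PPPS}, whose central result is the following.

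\begin{theorem}[from {\cite[Theorem 3.14 and Proposition 3.18]{PPPS}}]\label{thm:A}
For two partial orders on a finite or infinite set $X$, the following conditions are equivalent.
\begin{enumerate}
\item They are rotation-equivalent, that is, a finite sequence of rotations turns the first into the second.
\item A single rotation turns the first into the second.
\item Their restrictions to $\{x,y,z\}$ are rotation-equivalent for all $x,y,z\in X$.
\end{enumerate}
\end{theorem}

For the random poset they go on to prove two further statements.

\begin{theorem}[from {\cite[Section 4]{PPPS}}]\label{thm:B}
The rotating permutations of $\pp$ form the automorphism group of a homogeneous structure with one ternary relation. Moreover, some rotation which changes the order of $\pp$ has image isomorphic to $\pp$.
\end{theorem}

The proof of Theorem~\ref{thm:A} in~\cite{PPPS} sorts the nineteen orders on three points into rotation classes, and reconstructs a finite poset from these classes and its maximal elements. It then determines what the maximal elements of one order look like in the other, and builds a rotation with prescribed maximal elements. Infinite posets are reached by K\"onig's lemma, and the authors remark that they have no direct proof for them. The rotation in Theorem~\ref{thm:B} is verified separately, by a case analysis on the nine intersections of two partitions, and homogeneity is deduced afterwards.

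We replace these steps by the two-graph argument over the integers. The closest earlier work is that of Li~\cite[Section 2.1]{Li} on counting labelled posets. Li encodes a finite poset by its sign matrix, expresses transitivity by triangle sums (Lemma~\ref{lem:trans} below), and shows that two such matrices have the same triangle sums iff they differ by a term $h(x)-h(y)$ with $h$ integer-valued. Li also points out that this is related to Theorem~\ref{thm:A}, but the lemma proved there allows arbitrary $h$ and does not produce a rotation. What we add is Lemma~\ref{lem:rot}, which identifies the rotations among these transformations, together with two applications of the following obvious fact:
\begin{equation}\tag{$*$}\label{star}
\text{integers which differ pairwise by at most $2$ lie in $\{c-1,c,c+1\}$ for some $c\in\Z$.}
\end{equation}
The first application proves Theorem~\ref{thm:A} in Section~\ref{sect:rot}, for finite and infinite posets at once. The second proves Theorem~\ref{thm:B} in Section~\ref{sect:random}. The only result we use without proof is the standard characterization of $\pp$ by its extension property.

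\section{Notation}

In a poset $\X=(X,\leq)$, incomparability is written $x\perp y$, and $A<C$ means that each element of $A$ is strictly below each element of $C$. A \emph{downset} is a subset closed under passing to smaller elements, and an \emph{up-set} is one closed under passing to larger elements. A point is \emph{isolated} if it is incomparable with all others. The \emph{sign function} of $\X$ is
\[
s(x,y)=\begin{cases}\phantom{-}1&\text{if }x<y,\\ -1&\text{if }x>y,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
It determines the order, and it is \emph{skew}: $s(y,x)=-s(x,y)$.

For any skew $s\colon X^2\to\Z$ and any $f\colon X\to\Z$ we put
\[
ds(x,y,z)=s(x,y)+s(y,z)+s(z,x),\qquad s^f(x,y)=s(x,y)+f(x)-f(y).
\]
The values of $ds$ are the \emph{triangle sums} of $s$. They change sign when two arguments are exchanged. The function $s^f$ is again skew, and since the values of $f$ cancel around a triangle,
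\begin{equation}\label{eq:cancel}
d(s^f)=ds.
\end{equation}
A bound such as $|s|\leq 1$ is meant to hold for all arguments.

\section{Rotations}\label{sect:rot}

\subsection{Defining rotations}
We recall the operation from~\cite{PPPS}.

\begin{definition}\label{def:rot}
Let $\X=(X,\leq)$ be a poset. A partition $(A,B,C)$ of $X$, with empty parts allowed, is \emph{extendible} if $A$ is a downset, $C$ is an up-set and $A<C$. For such a partition, the \emph{rotation} $\Ro_{A,C}$ turns $\X$ into $(X,\preceq)$, where $\preceq$ agrees with $\leq$ inside each part, and for $x,y$ in different parts $y\prec x$ holds iff
\begin{itemize}
\item $(x,y)\in (A\times B)\cup(B\times C)$ and $x\perp y$ in $\X$, or
\item $(x,y)\in A\times C$.
\end{itemize}
\end{definition}

\subsection{Rotations via sign functions}
Both transitivity and extendibility can be stated as bounds. The first of these observations is in~\cite[Section 2.1]{Li}.

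\begin{lemma}\label{lem:trans}
A skew function $s\colon X^2\to\{-1,0,1\}$ is the sign function of a poset iff $|ds|\leq 1$.
\end{lemma}

\begin{proof}
Write $x<y$ for $s(x,y)=1$; this relation is asymmetric. The bound fails iff some triangle sum is at least $2$, that is, iff two of its terms are $1$ and the third is not $-1$. Up to a cyclic shift this says that $x<y$ and $y<z$, but not $x<z$.
\end{proof}

\begin{lemma}\label{lem:rot}
Let $\X$ be a poset with sign function $s$, let $(A,B,C)$ be any partition of $X$, and let $f$ take the values $-1,0,1$ on $A,B,C$, respectively. Then $(A,B,C)$ is extendible iff $|s^f|\leq 1$. In that case $\Ro_{A,C}(\X)$ is a poset with sign function $s^f$.
\end{lemma}

\begin{proof}
Inside each part $s^f=s$. Up to skewness, the other values $s^f(x,y)$ are as follows.
\[
\begin{array}{l|ccc}
 & x<y & x\perp y & x>y\\ \hline
(x,y)\in (A\times B)\cup(B\times C) & \phantom{-}0 & -1 & -2\\
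(x,y)\in A\times C & -1 & -2 & -3
\end{array}
\]
So $|s^f|\leq 1$ iff no element of $A$ is above one of $B$, no element of $B$ is above one of $C$, and $A<C$. This is extendibility. When it holds, $s^f$ is the sign function of a poset by~\eqref{eq:cancel} and Lemma~\ref{lem:trans}. This poset is $\Ro_{A,C}(\X)$, because the two entries $-1$ are the two clauses of Definition~\ref{def:rot}.
\end{proof}

\subsection{Rotation-equivalence}
We can now prove Theorem~\ref{thm:A}, with one more equivalent condition.

\begin{theorem}\label{thm:main}
Let $s$ and $t$ be the sign functions of two partial orders on an arbitrary set $X$. Then each of the conditions \textup{(1), (2), (3)} of Theorem~\ref{thm:A} is equivalent to
\begin{enumerate}
\item[(4)] $ds=dt$.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially (2) implies (1). A rotation restricts to a rotation on every subset, so (1) implies (3). Rotations preserve triangle sums by Lemma~\ref{lem:rot} and~\eqref{eq:cancel}, so (3) implies (4).

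Assume (4), with $X$ non-empty. Fix $p\in X$ and put $f(x)=t(x,p)-s(x,p)$. The equation $dt(x,y,p)=ds(x,y,p)$ reads
\[
t(x,y)-s(x,y)=f(x)-f(y).
\]
Thus $t=s^f$, and any two values of $f$ differ by at most $2$. Subtracting a constant from $f$ does not change $s^f$, so by~\eqref{star} we may assume that $f$ takes its values in $\{-1,0,1\}$. Since $|s^f|=|t|\leq 1$, Lemma~\ref{lem:rot} shows that $A=f^{-1}(-1)$ and $C=f^{-1}(1)$ define a rotation which turns the first order into the second. This is (2).
\end{proof}

In particular, rotation-equivalence is an equivalence relation, and the effect of two successive rotations is that of a single one. The statement on maximal elements on which the original proof rests, \cite[Proposition 3.10]{PPPS}, becomes a consequence.

\begin{corollary}
Two rotation-equivalent orders on a finite set coincide if they have the same maximal elements.
\end{corollary}

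\begin{proof}
Let the set be non-empty, and write $t=s^f$ and $s=t^{-f}$ with $|f|\leq 1$. By Lemma~\ref{lem:rot}, $f$ is weakly increasing along the first order and weakly decreasing along the second. So $f$ is largest at some maximal element $x$ of the first order, and smallest at some maximal element $y$ of the second. Both points are maximal in both orders, whence $f(x)-f(y)=t(x,y)-s(x,y)=0$. Therefore $f$ is constant and $s=t$.
\end{proof}

\section{The random poset}\label{sect:random}

From now on $s$ is the sign function of the random poset $\pp=(P,\leq)$. By Fra\"iss\'e's theorem (see~\cite{Hodges}), a countable poset is isomorphic to $\pp$ iff it has the following property.
\begin{itemize}
\item[(EXT)] Whenever a finite subposet $S$ is extended to a poset $S\cup\{x\}$ by a new point, some point outside $S$ \emph{realizes} the extension, that is, is related to each element of $S$ as $x$ is.
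\end{itemize}

We first show that $\pp$ has the same property with respect to triangle sums. As in~\cite[Section 3]{reducts} and~\cite[Theorem 4.1]{PPPS}, the plan is to rotate a given finite extension into one to which (EXT) applies. Here~\eqref{star} places the new point, so that no cases arise.

\begin{lemma}\label{lem:ext}
Let $(S\cup\{x\},\preceq)$ be a finite poset, where $x\notin S$. Every injection $S\to P$ which preserves triangle sums extends to an injection $S\cup\{x\}\to P$ which preserves triangle sums.
\end{lemma}

\begin{proof}
After renaming points, the injection is an inclusion $S\subseteq P$, and $x\notin P$. Let $t$ be the sign function of $\preceq$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:rot}, we have $s=t^f$ on $S$ for some $f\colon S\to\Z$. Put $h(y)=f(y)-t(x,y)$ for $y\in S$. Then for $y,z\in S$,
\[
h(y)-h(z)=s(y,z)-dt(x,y,z),
\]
which has absolute value at most $2$ by Lemma~\ref{lem:trans}. By~\eqref{star} we can choose an integer $f(x)$ within distance $1$ of all values of $h$. As $t^f(x,y)=f(x)-h(y)$, we now have $|t^f|\leq 1$ on all of $S\cup\{x\}$. By~\eqref{eq:cancel} and Lemma~\ref{lem:trans}, $t^f$ is the sign function of a one-point extension of $(S,\leq)$ with the same triangle sums as $t$. Send $x$ to a point of $P\setminus S$ which realizes this extension.
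\end{proof}

Let $\oo=\{(x,y,z)\in P^3\mid ds(x,y,z)=1\}$. Up to cyclic shifts, its members are the chains $x<y<z$ and the triples in which $x<y$ and $z$ is incomparable with both. So $\oo$ is the relation called $\oo_2$ in~\cite{PPPS}; the relations $\oo_1$ and $\oo_3$ of that paper correspond to the triangle sums $0$ and $-1$. A permutation of $P$ is \emph{rotating} if it is an isomorphism from $\pp$ onto the image of $\pp$ under a rotation. A structure is \emph{homogeneous} if each isomorphism between finite substructures is the restriction of an automorphism.

\begin{theorem}\label{thm:homo}
The structure $(P,\oo)$ is homogeneous, and its automorphisms are exactly the rotating permutations of $\pp$.
\end{theorem}

\begin{proof}
We have $ds(x,y,z)=-1$ iff $(z,y,x)\in\oo$. Hence a bijection between subsets of $P$ is an isomorphism for $\oo$ iff it preserves triangle sums. By Lemma~\ref{lem:ext}, applied to such a finite bijection or to its inverse, we can add any prescribed point to its domain or to its range. Doing so alternately along an enumeration of $P$ produces an automorphism. This proves homogeneity.

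Given a permutation $\alpha$ of $P$, let $t$ be the sign function with $t(\alpha(x),\alpha(y))=s(x,y)$. Then $\alpha$ is rotating iff $t$ arises from $s$ by a rotation. By Theorem~\ref{thm:main} this means $dt=ds$, which says that $\alpha$ preserves triangle sums.
\end{proof}

The same holds for $(P,\oo_3)$ and $(P,\oo_1,\oo_2,\oo_3)$, since they have the same partial isomorphisms as $(P,\oo)$. We also recover~\cite[Proposition 4.2]{PPPS}: if $e_1$ and $e_2$ embed a finite poset and a rotation of it into $\pp$, then $e_2\circ e_1^{-1}$ preserves triangle sums, and so extends to a rotating permutation.

Theorem~\ref{thm:B} is now proved. Indeed, all triangle sums on two points vanish, so the map exchanging two comparable points extends to a rotating permutation, and the associated rotation changes the order. We finish by verifying the explicit example of~\cite[Theorem 4.1]{PPPS} as well.

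\begin{theorem}\label{thm:explicit}
Let $a\in P$, let $A=\{y\mid y<a\}$ and $C=\{y\mid y>a\}$, and let $\pp'$ be obtained from $\pp$ by deleting $a$. Then both $\pp'$ and $\Ro_{A,C}(\pp')$ are isomorphic to $\pp$.
\end{theorem}

\begin{proof}
We check (EXT). Every one-point extension of a finite $S\subseteq P$ is realized at least twice in $\pp$: given one realization $b$, extend $S\cup\{b\}$ by a point incomparable with $b$ and related to $S$ as $b$ is. One of the two realizations differs from $a$, so $\pp'$ satisfies (EXT).

By Lemma~\ref{lem:rot} with $f(y)=s(a,y)$, the poset $\Y=\Ro_{A,C}(\pp)$ has sign function $(y,z)\mapsto ds(a,y,z)$. The point $a$ is isolated in $\Y$, and deleting it leaves $\Ro_{A,C}(\pp')$. Let $S\cup\{x\}$ be a one-point extension of a finite subposet $S$ of $\Ro_{A,C}(\pp')$, with $x\notin P$. Add $a$ to it as an isolated point, and let $t$ be the resulting sign function. On $S\cup\{a\}$ this order agrees with $\Y$, so there $dt=ds$. By Lemma~\ref{lem:ext} there is $b\in P\setminus(S\cup\{a\})$ with
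\[
ds(a,b,y)=dt(a,x,y)=t(x,y)\qquad\text{for all }y\in S.
\]
Thus $b$ realizes the extension in $\Ro_{A,C}(\pp')$.
\end{proof}

\end{document}
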